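\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\cspn}{\overline{span}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\R}{\mathbb R}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\N}{\mathbb N}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Mat}{\mathbb M}
\newcommand*{\K}{\mathcal K}
\newcommand*{\Lb}{\mathcal L}
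\newcommand*{\Hi}{\mathcal H}
\newcommand*{\E}{\mathcal E}
\newcommand*{\F}{\mathcal F}
\newcommand*{\D}{\mathcal D}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Rel}{\mathcal R}
\newcommand*{\ee}{\mathrm e}
\newcommand*{\ii}{\mathrm i}
\newcommand*{\sbe}{\subseteq}
\newcommand*{\braket}[2]{\langle#1\mid#2\rangle}
\newcommand*{\bbraket}[2]{\langle\!\langle#1\mid#2\rangle\!\rangle}
\newcommand*{\kket}[1]{\lvert#1\rangle\!\rangle}

\begin{document}
\title{Rieffel proper actions and the growth of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Echterhoff characterised Rieffel proper actions by a single
$L^1$-condition. We show that, for $\sigma$-unital $C^*$-algebras, this
condition can be replaced by the relative continuity of Exel and Meyer if the
group has polynomial growth or, more generally, satisfies a Beurling-Domar growth
condition. The replacement is impossible whenever the group has a non-unimodular
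closed subgroup. Hence, for second countable almost connected groups and for
$p$-adic linear algebraic groups, the two notions of properness agree on separable
algebras if and only if the growth is polynomial. The positive result comes from
an optimal decay theorem which holds for all locally compact groups. We also
answer a question of Buss and Echterhoff on weak properness of dual actions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

Let $\alpha$ be an action of a locally compact group $G$ on a $C^*$-algebra $A$.
In \cite{Rieffel:Proper} Rieffel gave a list of conditions on a dense
$*$-subalgebra under which $\alpha$ has a generalised fixed-point algebra, Morita
equivalent to an ideal of $A\rtimes_rG$. Buss and Echterhoff
\cite[Proposition~2.5]{BE} reduced this list to its first item: $\alpha$ is
\emph{Rieffel proper} precisely when some dense subspace $\Rel\sbe A$ satisfies
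\begin{equation}\tag{P1}
 \int_G\bigl(1+\Delta(t)^{-1/2}\bigr)\,\|\xi^*\alpha_t(\eta)\|\,dt<\infty
 \qquad\text{for all }\xi,\eta\in\Rel .
\end{equation}
By work of Exel \cite{Exel} and Meyer \cite{Meyer}, the construction of the
fixed-point algebra needs less. It suffices that the functions
$t\mapsto\Delta(t)^{-1/2}\xi^*\alpha_t(\eta)$ represent elements of
$A\rtimes_rG$, which is the least one can ask if they are to serve as inner
products. Such a subspace is called \emph{relatively continuous}, and an action
with a dense relatively continuous subspace is called \emph{Exel-Meyer proper}.

In this paper we study when (P1) can be replaced by relative continuity in the
theorem of Buss and Echterhoff. Writing $|\cdot|$ for Haar measure, we consider
the growth condition
\begin{equation}\tag{BD}
 \sum_{n\ge1}\frac{\log|S^n|}{n^2}<\infty
 \qquad\text{for every compact neighbourhood $S$ of $e\in G$},
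\end{equation}
modelled on the condition of Beurling and Domar for weights \cite{Domar}. It holds
for groups of polynomial growth, and also for groups of intermediate growth such
as the first Grigorchuk group \cite{Grigorchuk}. Our main results are the
following.
\begin{enumerate}
\item If $G$ is $\sigma$-compact and satisfies (BD), then an action of $G$ on a
$\sigma$-unital $C^*$-algebra is Rieffel proper if and only if it is Exel-Meyer
proper. Moreover, every $\sigma$-unital fixed-point algebra in the sense of Exel
and Meyer is one in the sense of Rieffel, with the same bimodule
(Theorem~\ref{thm-growth}).
\item If $G$ has a non-unimodular closed subgroup, then it has a saturated
Exel-Meyer proper action on a continuous-trace algebra which is not Rieffel
proper. No $L^q$-version of (P1) with $q<\infty$ holds for this action
(Theorem~\ref{thm-counter}).
\item Let $G$ be second countable and almost connected, or a linear algebraic
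group over a local field of characteristic zero. Then the two notions agree for
all separable $G$-algebras if and only if $G$ has polynomial growth
(Theorem~\ref{thm-classification}).
\end{enumerate}
We do not obtain a classification of all locally compact groups; see
Remark~\ref{rem-open}.

The first result follows from a theorem on arbitrary groups, proved in
\S\ref{sec-decay}. Let $\ell$ be a length function on $G$ and let $\theta\ge0$ be
concave and nondecreasing with $\int_1^\infty\theta(r)r^{-2}\,dr<\infty$. If the
fixed-point algebra is $\sigma$-unital, then one can choose $\Rel$, without
changing the bimodule, so that
\[
 \|\xi^*\alpha_t(\eta)\|=O\bigl(\ee^{-\theta(\ell(t))}\bigr)
 \qquad\text{for all }\xi,\eta\in\Rel .
\]
We apply this to groups with (BD) in \S\ref{sec-growth}. In \S\ref{sec-counter} we
construct the counterexamples, show that the integral condition on $\theta$ is
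optimal, and prove (3). In \S\ref{sec-twisted} we determine when the dual action
on the twisted group algebra of an abelian group is weakly proper. This was done
for connected groups in \cite[Proposition~3.9]{BE} and asked in general in
\cite[Remark~3.10]{BE}.

For abelian groups, the Exel-Meyer proper actions are the dual actions on
$C^*$-algebras of Fell bundles \cite{Exel,BM}. Thus the Rieffel properness of dual
actions on twisted group algebras, proved in \cite[Theorem~3.5]{BE}, is an
instance of (1). For groups of polynomial growth, Flores \cite{Flores} extended
Dixmier's functional calculus \cite{Dixmier} to $L^1$-algebras with coefficients
and proved that they are $*$-regular. This corresponds to the case of (1) in which
the Hilbert module is an ideal of the crossed product. Holomorphic functional
calculus in Gevrey-type subalgebras, for groups of subexponential growth, is
studied by Chen and Wang \cite{CW}. Generating sequences of Hilbert modules with
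inner products in a dense subalgebra appear as a hypothesis in Kaad's work
\cite{Kaad}; here we have to construct them. On the negative side, some difference
between the two notions is to be expected, because square-integrable
representations need not be integrable (compare \cite{Rieffel:Integrable}). The
point of (2) is that it applies to every group with a non-unimodular closed
subgroup, amenable or not.

\section{Decay for Exel-Meyer proper actions}\label{sec-decay}

We use the conventions of \cite{Meyer}, which are unitarily equivalent to those of
\cite[\S4]{BE}. Let $(B,\beta)$ be a $G$-algebra and $(\E,\gamma)$ an equivariant
Hilbert $B$-module. The group acts on $L^2(G,B)$ by
$\delta_t(f)(s)=\beta_t(f(t^{-1}s))$. The reduced crossed product
$B\rtimes_rG\sbe\Lb(L^2(G,B))$ is the closure of the set of operators
\[
 (\rho_\varphi f)(s)=\int_G\beta_s\bigl(\varphi(s^{-1}t)\bigr)f(t)\,dt,
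 \qquad\varphi\in C_c(G,B).
\]
An element $\xi\in\E$ is \emph{square-integrable} if
$\kket\xi f:=\int_G\gamma_t(\xi)f(t)\,dt$ extends from $C_c(G,B)$ to an adjointable
operator $L^2(G,B)\to\E$. This operator is equivariant. We need three facts from
\cite[\S\S3--4]{Meyer}.
\begin{enumerate}
\item[(a)] Every $f\in C_c(G,B)\sbe L^2(G,B)$ is square-integrable, and the
operators $\kket f$ are exactly the operators $\rho_\varphi$.
\item[(b)] If $\xi$ is square-integrable and $T$ is equivariant and adjointable,
then $T\xi$ is square-integrable and $\kket{T\xi}=T\kket\xi$.
\item[(c)] If $\xi$ is square-integrable and $b\in B$, then $\xi b$ is
square-integrable and $\kket{\xi b}=\kket\xi\rho_b$ for a multiplier $\rho_b$ of
$B\rtimes_rG$.
\end{enumerate}
A subspace $\Rel$ of square-integrable elements is \emph{relatively continuous} if
$\bbraket\xi\eta:=\kket\xi^*\kket\eta$ lies in $B\rtimes_rG$ for all
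$\xi,\eta\in\Rel$. In this case
\[
 \F(\Rel):=\cspn\bigl(\kket\Rel\cdot(B\rtimes_rG)\bigr)\sbe\Lb(L^2(G,B),\E)
\]
contains $\kket\Rel$ and is a Hilbert $B\rtimes_rG$-module with inner product
$x^*y$. If $\Rel$ is dense, then $\F(\Rel)L^2(G,B)$ spans a dense subspace of $\E$.
We call $\Rel$ \emph{saturated} if $\F(\Rel)$ is full. The \emph{generalised
fixed-point algebra} is
\[
 \Fix(\E,\Rel):=\cspn\bigl(\F(\Rel)\F(\Rel)^*\bigr)\cong\K(\F(\Rel)).
\]
It is $\sigma$-unital if and only if $\F(\Rel)$ is countably generated.

A subspace $\Rel\sbe\E$ is \emph{relatively $L^1$} if it satisfies (P1) with
$\braket\xi{\gamma_t(\eta)}$ in place of $\xi^*\alpha_t(\eta)$. By \cite[\S4]{BE},
a dense relatively $L^1$-subspace is relatively continuous. If $\E=B=A$, then
$\F(\Rel)$ and $\Fix(A,\Rel)$ are Rieffel's module and fixed-point algebra for the
subalgebra built from $\Rel$ in \cite[Proposition~2.5]{BE}.

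\begin{definition}
A \emph{length function} is a Borel map $\ell\colon G\to\N_0$ which is bounded on
compact sets and satisfies $\ell(t^{-1})=\ell(t)$ and
$\ell(st)\le\ell(s)+\ell(t)$. A \emph{rate} is a concave nondecreasing function
$\theta\colon[0,\infty)\to[0,\infty)$. It is \emph{admissible} if
$\int_1^\infty\theta(r)r^{-2}\,dr<\infty$.
\end{definition}

For every rate, $\theta(r)/r$ is nonincreasing, so $\theta$ is subadditive. There
is an admissible rate which equals $r/\log^2r$ for large $r$.

\begin{theorem}\label{thm-decay}
Let $G$ be any locally compact group, $\ell$ a length function and $\theta$ an
admissible rate. Let $\Rel\sbe\E$ be a dense relatively continuous subspace such
that $\Fix(\E,\Rel)$ is $\sigma$-unital. Then there is a dense relatively
continuous subspace $\Rel_0\sbe\E$ with $\F(\Rel_0)=\F(\Rel)$ and
\begin{equation}\label{eq-decay}
 \sup_{t\in G}\ \ee^{\theta(\ell(t))}\,\|\braket\xi{\gamma_t(\eta)}\|<\infty
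 \qquad\text{for all }\xi,\eta\in\Rel_0 .
\end{equation}
\end{theorem}

The proof has two parts. The first concerns Hilbert modules over an arbitrary
$C^*$-algebra $D$.

\begin{definition}
A dense $*$-subalgebra $\D\sbe D$ \emph{has cut-offs} if, for all $N\in\N$, all
self-adjoint $b\in\Mat_N(\D)$ and all $0<r<s$, there is a continuous function
$f\colon\R\to[0,1]$ with $f=0$ on $(-\infty,r]$, $f=1$ on $[s,\infty)$ and
$f(b)\in\Mat_N(\D)$.
\end{definition}

\begin{proposition}\label{prop-generators}
If $\D\sbe D$ has cut-offs, then every countably generated Hilbert $D$-module $\F$
has a generating sequence whose mutual inner products all lie in $\D$.
\end{proposition}

The proof uses a perturbation argument familiar from Cuntz comparison
\cite[Lemma~2.2]{KR}, \cite{CEI}. We have to arrange that each perturbation leaves
the elements already constructed exactly where they are.

\begin{proof}
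We regard a row $v\in\F^n$ as an operator $D^n\to\F$, so that $v^*v\in\Mat_n(D)$
is its matrix of inner products. A \emph{good pair of size $n$} consists of
$v\in\F^n$ and $c\in\Mat_n(\D)$ with $v^*v\in\Mat_n(\D)$ and $v^*vc=c$. We write
$\tilde c$ for the $(n+1)\times n$ matrix obtained from $c$ by adding a last row
of zeros.

\smallskip
\emph{Claim. Given a good pair $(v,c)$ of size $n$, $y\in\F$ and $\varepsilon>0$,
there is a good pair $(v',c')$ of size $n+1$ with $v'c'\tilde c=vc$ and
$\dist(y,v'c'D^{n+1})<\varepsilon$.}
\smallskip

Put $x=(v,\,y-vv^*y)\in\F^{n+1}$. Since $yD\sbe xD^{n+1}$, there is $d\in D^{n+1}$
with $\|y-xd\|<\varepsilon/2$. Fix $0<\delta<1/3$ with
$2\sqrt\delta\,\|d\|<\varepsilon/2$. We have
\[
 a:=x^*x=\begin{pmatrix}v^*v&(1-v^*v)w\\ w^*(1-v^*v)&a_0\end{pmatrix}
\]
with $w=v^*y\in D^n$ and $a_0=a_0^*\in D$. Approximate $w$ by an element of $\D^n$
and $a_0$ by a self-adjoint element of $\D$. This gives a self-adjoint matrix
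$b\in\Mat_{n+1}(\D)$ of the same form with $\|a-b\|<\delta$. Because
$(1-v^*v)c=0$, we have
\begin{equation}\label{eq-fixed}
 a\tilde c=\tilde c=b\tilde c .
\end{equation}

Let $h$ be the continuous function which is $0$ on $(-\infty,2\delta]$, is $1$ on
$[3\delta,\infty)$ and is linear in between. Put $z=xh(b)$. The spectrum of $b$
lies in $[-\delta,\infty)$, so
\[
 \|x-z\|^2=\|(1-h(b))a(1-h(b))\|\le\delta+\|(1-h(b))^2b\|\le4\delta .
\]
Hence $\|y-zd\|<\varepsilon$. From $b-\delta\le a\le\|a\|$ we get
\[
 \delta\,h(b)^2\le z^*z\le\|a\|\,h(b)^2 .
\]
Therefore $h(b)$ and $|z|=(z^*z)^{1/2}$ have the same closed range
$\mathcal N\sbe D^{n+1}$. The formula $U(|z|d')=zd'$ defines a $D$-linear map
$U\colon\mathcal N\to\F$ which preserves inner products. We apply $U$ column by
column to matrices with columns in $\mathcal N$. By \eqref{eq-fixed} we have
$h(b)\tilde c=\tilde c$ and $z^*z\tilde c=\tilde c$. Thus $|z|\tilde c=\tilde c$
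and
\[
 U\tilde c=z\tilde c=x\tilde c=vc .
\]
The element $m=|z|d$ of $\mathcal N$ satisfies $\|y-Um\|<\varepsilon$.

For $2\delta<r<s<3\delta$, choose cut-off functions $f_1$ and $f_2$ for $b$,
belonging to the intervals $[2\delta,r]$ and $[r,s]$, respectively. Then
$f_1f_2=f_2$. Both functions vanish wherever $h$ does, so the columns of $f_1(b)$
and $f_2(b)$ lie in $\mathcal N$. Since $\|(1-f_2(b))h(b)\|\le h(s)$, we have
$f_2(b)m\to m$ as $s\downarrow2\delta$. Fix $s$ so that
$\|y-U(f_2(b)m)\|<\varepsilon$, and put
\[
 v'=Uf_1(b),\qquad c'=f_2(b).
\]
Then $v'^*v'=f_1(b)^2\in\Mat_{n+1}(\D)$ and $v'^*v'c'=c'$, so the pair is good.
Moreover $v'c'=Uf_2(b)$. Hence $v'c'\tilde c=U\tilde c=vc$ and
$\|y-v'c'm\|<\varepsilon$. This proves the claim.

Now let $(y_n)$ be a generating sequence of $\F$ in which each term occurs
infinitely often. Start with the good pair $(v_1,c_1)=(0,0)$, and obtain
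$(v_{n+1},c_{n+1})$ from the claim with $y=y_n$ and $\varepsilon=1/n$. The entries
of the rows $X_n=v_nc_n$ generate $\F$. We have $X_n^*X_n=c_n^*c_n$ and
$X_n=X_{n+1}\tilde c_n$. So for $j\le n$ the matrix
$X_n^*X_j=c_n^*c_n\tilde c_{n-1}\cdots\tilde c_j$ has entries in $\D$.
\end{proof}

For the second part let $D=B\rtimes_rG$, and fix $\ell$ and $\theta$ as in the
theorem. Adding $\log(1+r)$ to $\theta$, we may assume $\theta(r)\ge\log(1+r)$. On
$L^2(G,B)^N$, let $P_j$ be multiplication by the characteristic function of
$\ell^{-1}(j)$. These projections are orthogonal and sum strongly to $1$. For an
adjointable operator $T$ on $L^2(G,B)^N$ put
\[
 d_m(T)=\sup_{|i-j|=m}\|P_iTP_j\|,\qquad m\in\N_0 .
\]
A finite sum of blocks $P_iTP_j$ with a fixed value of $i-j$ has norm at most
$d_{|i-j|}(T)$. Compressing $T$ by $P_0+\dots+P_n$ and letting $n\to\infty$ gives
\begin{equation}\label{eq-schur}
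 \|T\|\le2\sum_{m\ge0}d_m(T).
\end{equation}
We define
\[
 \D=\Bigl\{T\in D:\ \sup_m\ee^{k\theta(m)}d_m(T)<\infty\text{ for all }k\in\N\Bigr\}.
\]
The same condition describes $\Mat_N(\D)$ inside $\Mat_N(D)$. Since
$\theta(r)\ge\log(1+r)$, it implies $\sum_m(1+m)\ee^{k\theta(m)}d_m(T)<\infty$ for
all $k$.

The next proof combines Dixmier's use of the Fourier integral \cite{Dixmier},
Ingham's test functions \cite{Ingham} and the conjugation argument of Combes and
Thomas \cite{CT}.

\begin{proposition}\label{prop-cutoffs}
The space $\D$ is a dense $*$-subalgebra of $B\rtimes_rG$ which has cut-offs.
\end{proposition}

\begin{proof}
We have $d_m(\rho_\varphi)=0$ once $m$ exceeds the maximum of $\ell$ on the support
of $\varphi$, so $\D$ is dense. It is clearly self-adjoint. It is closed under
products because
\[
 \|P_iTT'P_j\|\le\sum_l d_{|i-l|}(T)\,d_{|l-j|}(T')
 \quad\text{and}\quad
 \theta(|i-j|)\le\theta(|i-l|)+\theta(|l-j|).
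\]

Let $b\in\Mat_N(\D)$ be self-adjoint, let $k\in\N$, and put
$C=1+2\sum_m m\,\ee^{k\theta(m)}d_m(b)$. We claim that
\begin{equation}\label{eq-propagation}
 d_n(\ee^{\ii\tau b})\le\exp\bigl(Ck\,\theta(|\tau|)-\tfrac k2\theta(n)\bigr)
 \qquad\text{for }\tau\in\R,\ n\ge1 .
\end{equation}
If $|\tau|\ge n/(2C)$, then $\theta(n)\le2C\theta(|\tau|)$ and the right-hand side
is at least $1$. So let $|\tau|\le n/(2C)$, and fix $i,j$ with $|i-j|=n$. Put
\[
 \sigma=k\theta(n)/n,\qquad \psi(l)=\sigma\min(|l-j|,n),\qquad
 W=\sum_l\ee^{\psi(l)}P_l .
\]
The operator $W$ is bounded and invertible. For $m=|l-l'|$ we have
\[
 |\psi(l)-\psi(l')|\le\sigma\min(m,n)\le\min\bigl(\sigma m,\,k\theta(m)\bigr),
\]
since $\theta$ is nondecreasing and $\theta(r)/r$ is nonincreasing. The
$(l,l')$-block of $WbW^{-1}-b$ is $(\ee^{\psi(l)-\psi(l')}-1)P_lbP_{l'}$, which has
norm at most $\sigma m\,\ee^{k\theta(m)}d_m(b)$. Hence $\|WbW^{-1}-b\|\le C\sigma$
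by \eqref{eq-schur}. As $b$ is self-adjoint, the Lie product formula gives
$\|W\ee^{\ii\tau b}W^{-1}\|\le\ee^{C\sigma|\tau|}\le\ee^{\sigma n/2}$. Since
$\psi(i)-\psi(j)=\sigma n$, we conclude that
\[
 \|P_i\ee^{\ii\tau b}P_j\|
 =\ee^{-\sigma n}\|P_iW\ee^{\ii\tau b}W^{-1}P_j\|
 \le\ee^{-\sigma n/2}=\ee^{-k\theta(n)/2}.
\]
This proves \eqref{eq-propagation}.

Now let $0<r<s$. Admissibility gives $\sum_j2^{-j}\theta(2^{j+1})<\infty$. Choose
positive integers $\nu_j$ with $\sum_j2^{-j}\nu_j<\infty$ and
$\nu_j/\theta(2^{j+1})\to\infty$. Let $\mu$ be the convolution, over all
$j\ge j_0$, of $\nu_j$ copies of the uniform distribution on
$[-3\cdot2^{-j},3\cdot2^{-j}]$. For large $j_0$, this probability measure is
supported in $(-\frac{s-r}2,\frac{s-r}2)$. For $j\ge j_0$ and
$2^j\le|\tau|\le2^{j+1}$ we have $|\widehat\mu(\tau)|\le3^{-\nu_j}$. Thus
$\widehat\mu(\tau)\ee^{M\theta(|\tau|)}$ is bounded for every $M>0$, and hence
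integrable for every $M>0$.

Let $f$ be the convolution of $\mu$ with the characteristic function of
$[\frac{r+s}2,\|b\|+2s]$. Then $f\colon\R\to[0,1]$ is continuous, vanishes on
$(-\infty,r]$ and equals $1$ on $[s,\|b\|+s]$. Since $f(0)=0$, we have
$f(b)\in\Mat_N(D)$. Inserting \eqref{eq-propagation} into
$f(b)=\frac1{2\pi}\int\widehat f(\tau)\ee^{\ii\tau b}\,d\tau$ gives
\[
 \sup_{n\ge1}\ee^{k\theta(n)/2}d_n(f(b))
 \le\int_\R|\widehat f(\tau)|\,\ee^{Ck\theta(|\tau|)}\,d\tau<\infty .
\]
As $k$ is arbitrary, $f(b)\in\Mat_N(\D)$. Redefining $f$ to be $1$ on
$[\|b\|+s,\infty)$ does not change $f(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-decay}]
By the two propositions, $\F(\Rel)$ has generators $x_1,x_2,\dots$ with
$x_i^*x_j\in\D$. They are equivariant adjointable operators $L^2(G,B)\to\E$. Put
\[
 \Rel_0=\spn\{x_if:\ i\in\N,\ f\in C_c(G,B)\}.
\]
By (a) and (b), the operators $\kket{x_if}=x_i\kket f$ span a dense subspace of
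$\F(\Rel)$. So $\Rel_0$ is relatively continuous and $\F(\Rel_0)=\F(\Rel)$. The
closure of $\Rel_0$ contains $\F(\Rel)L^2(G,B)$, so $\Rel_0$ is dense.

Let $\xi=x_if$ and $\eta=x_jf'$, and suppose that $\ell\le R\in\N$ on the supports
of $f$ and $f'$. Then $|\ell-\ell(t)|\le R$ on the support of $\delta_t(f')$.
Therefore
\begin{align*}
 \|\braket\xi{\gamma_t(\eta)}\|&=\|\braket f{x_i^*x_j\delta_t(f')}\|\\
 &\le(R+1)(2R+1)\,\|f\|\,\|f'\|\sup_{m\ge\ell(t)-2R}d_m(x_i^*x_j),
\end{align*}
where $\|f\|$ and $\|f'\|$ are the norms in $L^2(G,B)$. For these $m$ we have
$\theta(\ell(t))\le\theta(m)+\theta(2R)$, and \eqref{eq-decay} follows.
\end{proof}

\begin{corollary}\label{cor-decay}
Let $\alpha$ be an Exel-Meyer proper action of $G$ on a $\sigma$-unital
$C^*$-algebra $A$. For every length function $\ell$ and every admissible rate
$\theta$, there is a dense relatively continuous subspace $\Rel_0\sbe A$ which
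satisfies \eqref{eq-decay}.
\end{corollary}

\begin{proof}
In a dense relatively continuous subspace, choose a sequence $(\xi_n)$ converging
to a strictly positive element of $A$. Then $\Rel=\sum_n\xi_nA$ is dense. By (c) it
is relatively continuous, and $\F(\Rel)$ is generated by the operators
$\kket{\xi_n}$. So Theorem~\ref{thm-decay} applies.
\end{proof}

\section{Rieffel properness for groups of slow growth}\label{sec-growth}

We use a left Haar measure and the convention $|Et|=\Delta(t)|E|$. Recall that $G$
has \emph{polynomial growth} if $|S^n|$ is bounded by a polynomial in $n$ for each
compact set $S$. Neither this condition nor (BD) requires $G$ to be compactly
generated.

\begin{lemma}\label{lem-growth}
Let $G$ be $\sigma$-compact and satisfy \textup{(BD)}. Then $G$ is unimodular, and
there are a length function $\ell$ and an admissible rate $\theta$ with
$\int_G\ee^{-\theta(\ell(t))}\,dt<\infty$.
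\end{lemma}

\begin{proof}
Let $S$ be a compact symmetric neighbourhood of $e$. For $t\in S$ we have
$|S^{n+1}|\ge\Delta(t)^n|S|$, so (BD) forces $\Delta(t)\le1$. As $S$ is arbitrary,
$G$ is unimodular.

Let $N(n)$ be the least number of left translates of $S$ which cover $S^{n+1}$. If
$S^{m+1}\sbe FS$ and $S^{n+1}\sbe F'S$, then $S^{m+n+1}\sbe FS^{n+1}\sbe FF'S$. So
$\log N$ is subadditive, and it is clearly nondecreasing. Choose a compact
symmetric neighbourhood $V$ of $e$ with $V^2\sbe S$. A maximal family of disjoint
sets $xV$ with $x\in S^{n+1}$ has at most $|S^{n+2}|/|V|$ members, and the
corresponding sets $xS$ cover $S^{n+1}$. Hence $\sum_nn^{-2}\log N(n)<\infty$. The
function
\[
 r\mapsto\inf_{m\ge1}\,(1+r/m)\log N(m)
\]
is a rate, and its value at $n\ge1$ lies between $\log N(n)$ and $2\log N(n)$. So
it is admissible. Since $|S^n|\le N(n)|S|$, adding a constant gives an admissible
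rate $\theta_S$ with $|S^n|\le\ee^{\theta_S(n)}$ for all $n\ge1$.

Choose compact symmetric neighbourhoods $S_1\sbe S_2\sbe\cdots$ of $e$ whose
interiors cover $G$. By dominated convergence there are $0<\varepsilon_k\le2^{-k}$
with $\int_1^\infty\min(\theta_{S_k}(r),\varepsilon_kr)\,r^{-2}\,dr\le2^{-k}$. Then
\[
 \theta_0(r)=\sum_{k\ge1}\min\bigl(\theta_{S_k}(r),\varepsilon_kr\bigr)
\]
is an admissible rate. We have
$\theta_{S_k}(r)/r\le\int_r^\infty\theta_{S_k}(s)s^{-2}\,ds\to0$, so
$\theta_0(r)\ge\theta_{S_k}(r)$ for large $r$. Thus there are integers
$1\le L_1<L_2<\cdots$ with $|S_k^n|\le\ee^{\theta_0(n)}$ for $n\ge L_k$. Put
\[
 \ell(t)=\min\{L_{k_1}+\dots+L_{k_m}:\ m\ge0,\ t\in S_{k_1}\cdots S_{k_m}\}.
\]
This is a length function. The set $\{\ell\le n\}$ is compact, and it lies in
$S_k^n$ if $L_k\le n<L_{k+1}$. So its measure is at most $\ee^{\theta_0(n)}$ for
$n\ge L_1$, and we may take $\theta(r)=\theta_0(r)+2\log(1+r)$.
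\end{proof}

\begin{theorem}\label{thm-growth}
Let $G$ be a $\sigma$-compact locally compact group which satisfies \textup{(BD)}.
\begin{enumerate}
\item Let $\Rel$ be a dense relatively continuous subspace of an equivariant
Hilbert module $\E$ such that $\Fix(\E,\Rel)$ is $\sigma$-unital. Then there is a
dense relatively $L^1$-subspace $\Rel_0\sbe\E$ with $\F(\Rel_0)=\F(\Rel)$ and
$\Fix(\E,\Rel_0)=\Fix(\E,\Rel)$.
\item An action of $G$ on a $\sigma$-unital $C^*$-algebra is Rieffel proper if and
only if it is Exel-Meyer proper.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\ell$ and $\theta$ from Lemma~\ref{lem-growth}. Since $\Delta=1$, every
subspace with \eqref{eq-decay} is relatively $L^1$. So (1) follows from
Theorem~\ref{thm-decay}. By Corollary~\ref{cor-decay}, an Exel-Meyer proper action
on a $\sigma$-unital algebra has a dense subspace with (P1), and it is then Rieffel
proper by \cite[Proposition~2.5]{BE}. The converse holds for all groups, as
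recalled in \S\ref{sec-decay}.
\end{proof}

\section{Induced actions and counterexamples}\label{sec-counter}

Our examples are induced from representations of $\Z$ of the kind studied in
\cite[\S8]{Meyer} and \cite[\S4]{BE}. Suppose that $g\in G$ generates an infinite
discrete subgroup $Z$. Let $u$ be multiplication by the variable $z$ on
$L^2(\T,\C^2)$. For open sets $J_1,J_2\sbe\T$, let $p$ be the projection onto
$\Hi=L^2(J_1)\oplus L^2(J_2)$. It commutes with $u$. We write $A(J_1,J_2)$ for the
algebra of continuous functions $a\colon G\to\K(\Hi)$ with
\begin{equation}\label{eq-induced}
 a(xg)=u^*a(x)u\quad\text{and}\quad\bigl(xZ\mapsto\|a(x)\|\bigr)\in C_0(G/Z).
\end{equation}
The group acts by $\alpha_t(a)(x)=a(t^{-1}x)$. This algebra has continuous trace,
and it is separable if $G$ is second countable. Evaluation at $e$ maps it onto
$\K(\Hi)$.

\begin{lemma}\label{lem-example}
The algebra $A=A(J_1,J_2)$ has a dense relatively continuous subspace, which is
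saturated if $J_1=\T$.
\end{lemma}

\begin{proof}
Let $\E$ be the space of continuous functions $G\to\K(\Hi,L^2(\T,\C^2))$ which
satisfy \eqref{eq-induced}. With pointwise operations and left translation, it is a
full equivariant Hilbert $A$-module, and $p\E=A$. Let $Q_n$ be the projection onto
$z^n\C^2$. Since $u^*Q_nu=Q_{n-1}$, the formula
\[
 (\phi(f)\zeta)(x)=\sum_{n\in\Z}f(xg^n)\,Q_n\zeta(x)
\]
defines an equivariant $*$-homomorphism $\phi\colon C_0(G)\to\Lb(\E)$. It is
nondegenerate because $\sum_nQ_n\zeta(x)$ converges to $\zeta(x)$ in norm,
uniformly on compact subsets of $G$. The subspace $C_c(G)\sbe C_0(G)$ is relatively
$L^1$, and it is saturated since $C_0(G)\rtimes_rG$ is simple. By
\cite[Lemma~4.7]{BE}, $\Rel_1=\spn\phi(C_c(G))\E$ is a dense relatively
$L^1$-subspace of $\E$ with
$\F(\Rel_1)\cong\F(C_c(G))\otimes_{C_0(G)\rtimes_rG}(\E\rtimes_rG)$. In particular,
$\Rel_1$ is relatively continuous and saturated.

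Every $F\in C(\T,\Mat_2(\C))$ acts on $L^2(\T,\C^2)$ and commutes with $u$. So it
defines an equivariant adjointable operator on $\E$. Constant matrices commute with
$\phi(f)$, and $u\phi(f)u^*=\phi(f(\,\cdot\,g^{-1}))$. Hence trigonometric
polynomials $F$ preserve $\Rel_1$. By uniform approximation,
\begin{equation}\label{eq-F}
 \kket\xi^*F\kket\eta\in A\rtimes_rG
 \qquad\text{for all }F\in C(\T,\Mat_2(\C))\text{ and }\xi,\eta\in\Rel_1 .
\end{equation}
Let $\Rel\sbe p\E=A$ be spanned by the elements $F\xi$, where $\xi\in\Rel_1$ and
the $i$-th row of $F$ vanishes outside $J_i$ for $i=1,2$. By (b) and \eqref{eq-F},
$\Rel$ is relatively continuous. There is a bounded sequence of such functions
$F_n$ which converges strongly to $p$ on $L^2(\T,\C^2)$. Elements of $\E$ take
values in the compact operators, so $F_n\xi\to p\xi$ in $\E$, and $\Rel$ is dense
in $A$. If $J_1=\T$, we may use the matrix units $E_{11}$ and $E_{12}$ for $F$.
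Since
$\bbraket\xi\eta=\bbraket{E_{11}\xi}{E_{11}\eta}+\bbraket{E_{12}\xi}{E_{12}\eta}$,
the subspace $\Rel$ is then saturated.
\end{proof}

From now on, $J\sbe\T$ is an open half-circle. We shall see that integrability over
$G$ can force exponential decay along $Z$, and hence analyticity on $\T$.
Analyticity is also a classical obstruction to the $*$-regularity of group algebras
(compare \cite{Boidol}).

\begin{theorem}\label{thm-counter}
Suppose that $G$ has a non-unimodular closed subgroup. Then $g\in G$ can be chosen
so that every dense subspace $\Rel$ of $A=A(\T,J)$ contains elements $\xi,\eta$
with
\[
 \int_G\Delta(t)^{-1/2}\,\|\xi^*\alpha_t(\eta)\|^q\,dt=\infty
 \qquad\text{for all }1\le q<\infty .
\]
Thus the action on $A$ is Exel-Meyer proper with respect to a saturated subspace,
but it is not Rieffel proper.
\end{theorem}

\begin{proof}
Let $L$ be a non-unimodular closed subgroup, where we take $L=G$ if $G$ is not
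unimodular. Choose $g\in L$ with $\lambda:=\Delta_L(g)<1$. Then $g$ generates an
infinite discrete subgroup. Below, $C$ denotes varying constants which do not
depend on $n$.

We first show that, for every compact symmetric neighbourhood $W$ of $e$,
\begin{equation}\label{eq-kappa}
 \kappa_n:=\Delta(g^n)^{-1/2}\,|W\cap g^{-n}Wg^n|\le C\lambda^{|n|/2}
 \qquad\text{for all }n\in\Z .
\end{equation}
If $L=G$, this follows from $|W\cap g^{-n}Wg^n|\le\min(1,\lambda^n)|W|$. Otherwise
$G$ is unimodular, so $\kappa_{-n}=\kappa_n$ and we may assume $n\ge0$. Put
$E=W\cap g^{-n}Wg^n$. Choose a maximal family $x_1,\dots,x_m\in W\cap L$ for which
the sets $x_iE$ are disjoint. Then $m|E|\le|W^2|$. By maximality, $W\cap L$ is
covered by the sets $x_i(E^2\cap L)\sbe x_ig^{-n}(W^2\cap L)g^n$. In terms of the
Haar measure of $L$, this gives
\[
 0<|W\cap L|_L\le m\,\lambda^n\,|W^2\cap L|_L .
\]
Hence $\kappa_n=|E|\le|W^2|/m\le C\lambda^n$, and \eqref{eq-kappa} follows.

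Suppose now that $\Rel\sbe A$ is dense and that, for each pair $\xi,\eta\in\Rel$,
the integral in the statement is finite for some $q\geq1$. Let $\Hi_0$ be the set
of vectors
\[
 v=\int_Gf(x)\,\xi(x)w\,dx,\qquad f\in C_c(G),\ \xi\in\Rel,\ w\in\Hi .
\]
Its closure contains all vectors $\xi(e)w$, so $\Hi_0$ is dense in $\Hi$. Let
$v,v'\in\Hi_0$ come from $(f,\xi,w)$ and $(f',\eta,w')$. Put
$\Phi(t)=\|\xi^*\alpha_t(\eta)\|$, and choose $q$ with
$\int_G\Delta^{-1/2}\Phi^q<\infty$. By \eqref{eq-induced},
\[
 \|\xi(x)^*u^n\eta(y)\|=\|\xi(x)^*\eta(yg^{-n})\|\le\Phi(xg^ny^{-1}).
\]
Let $V$ be a compact symmetric neighbourhood of $e$ which contains the supports of
$f$ and $f'$. H\"older's inequality and the substitution $t=xg^ny^{-1}$ give
\begin{align*}
 |\braket v{u^nv'}|^q&\le C\int_V\int_V\Phi(xg^ny^{-1})^q\,dx\,dy\\
 &\le C\,\Delta(g^n)^{-1}\int_G\Phi(t)^q\,|V\cap t^{-1}Vg^n|\,dt .
\end{align*}
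Put $W=V^2$. If $V\cap t^{-1}Vg^n$ contains a point $y_0$, then it lies in
$y_0(W\cap g^{-n}Wg^n)$. In this case also $t\in Vg^nV$, so that
$\Delta(g^n)^{-1/2}\le C\Delta(t)^{-1/2}$. Using \eqref{eq-kappa} we obtain
\[
 |\braket v{u^nv'}|^q\le C\kappa_n\int_G\Delta(t)^{-1/2}\Phi(t)^q\,dt
 \le C\lambda^{|n|/2}.
\]

The numbers $\braket v{u^nv'}$ are the Fourier coefficients of
$[v,v']:=\overline{v_1}v_1'+\overline{v_2}v_2'\in L^1(\T)$. As they decay
exponentially, $[v,v']$ agrees almost everywhere with a real analytic function, for
all $v,v'\in\Hi_0$. The same is then true of
\[
 [v,v]\,[v',v']-[v,v']\,[v',v]=|v_1v_2'-v_2v_1'|^2 .
\]
This function vanishes outside $J$, because $v_2$ and $v_2'$ do. So
$v_1v_2'-v_2v_1'=0$ in $L^1(\T)$ for all $v,v'\in\Hi_0$, and by continuity for all
$v,v'\in\Hi$. This is false for $v=(1,0)$ and $v'=(0,1_J)$. The last assertion now
follows from Lemma~\ref{lem-example}.
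\end{proof}

The theorem applies, for instance, to the $ax+b$ group, to the unimodular solvable
group $\mathrm{Sol}$, to $\mathrm{SL}_n$ over any local field for $n\ge2$, and to
the automorphism group of a regular tree of finite valency at least three.

The same construction shows that the admissible rates are exactly those for which
Corollary~\ref{cor-decay} holds in general.

\begin{proposition}\label{prop-sharp}
Let $\ell$ be a length function on $G$, and suppose that $\ell(g^n)\ge c|n|$ for
some $g\in G$, some $c>0$ and all $n\in\Z$. If the rate $\theta$ is not admissible,
then the Exel-Meyer proper $G$-algebra $A(J,\emptyset)$ has no dense subspace which
satisfies \eqref{eq-decay}.
\end{proposition}

\begin{proof}
We use the Levinson-Cartwright theorem (see \cite{Levinson} or
\cite[Chapter~VII]{Koosis}): if $F\in L^1(\T)$ vanishes on an arc and
$\widehat F(n)=O(\ee^{-\vartheta(|n|)})$ for a nondecreasing function $\vartheta$
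with $\sum_{n\geq1}\vartheta(n)/n^2=\infty$, then $F=0$.

Since $\ell$ is bounded on compact sets, $g$ generates an infinite discrete
subgroup. Let $\xi$ lie in a subspace with \eqref{eq-decay}, and put $v=\xi(e)w$
for a unit vector $w\in L^2(J)$. Then
\[
 |\braket v{u^nv}|\le\|\xi(e)^*\xi(g^{-n})\|\le\|\xi^*\alpha_{g^n}(\xi)\|
 =O\bigl(\ee^{-\theta(c|n|)}\bigr).
\]
The theorem applies to $F=|v|^2$ and gives $v=0$. Thus $\xi(e)=0$ for all such
$\xi$, and the subspace is not dense.
\end{proof}

\begin{theorem}\label{thm-classification}
Let $G$ be a second countable almost connected locally compact group, or the group
of rational points of a linear algebraic group over a local field of characteristic
zero. Then the following are equivalent.
\begin{enumerate}
\item $G$ has polynomial growth.
\item Every Exel-Meyer proper action of $G$ on a separable $C^*$-algebra is Rieffel
proper.
\item Every saturated Exel-Meyer proper action of $G$ on a separable
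continuous-trace algebra is Rieffel proper.
\item Every closed subgroup of $G$ is unimodular.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm-growth} gives (1)$\Rightarrow$(2), the implication
(2)$\Rightarrow$(3) is trivial, and Theorem~\ref{thm-counter} gives
(3)$\Rightarrow$(4). The implication (4)$\Rightarrow$(1) is standard structure
theory, and we include the argument. We use the following results of Guivarc'h
\cite{Guivarch} and Jenkins \cite{Jenkins}. Nilpotent locally compact groups have
polynomial growth. Polynomial growth passes to a group from a closed cocompact
normal subgroup, and from a quotient by a compact normal subgroup. A connected Lie
group has polynomial growth if and only if all eigenvalues of all operators
$\ad Y$ on its Lie algebra are purely imaginary.

Let $G$ be almost connected and satisfy (4). It has a compact normal subgroup $K$
such that $G/K$ is a Lie group with finitely many components \cite{MZ}. Condition
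(4) passes to $G/K$ and to its identity component. So we may assume that $G$ is a
connected Lie group, with Lie algebra $\mathfrak g$. If (1) fails, then some
$\ad Y$ has an eigenvalue with positive real part. Let
$\mathfrak p\sbe\mathfrak g$ be the subalgebra whose complexification is the sum of
the generalised eigenspaces of $\ad Y$ for eigenvalues with nonnegative real part.
Since $Y\in\mathfrak p$ and $\ad Y$ is invertible on $\mathfrak g/\mathfrak p$, the
subalgebra $\mathfrak p$ is its own normaliser. Hence the closed subgroup
$L=\{x\in G:\Ad(x)\mathfrak p=\mathfrak p\}$ has Lie algebra $\mathfrak p$. As
$\det(\Ad(\exp Y)|_{\mathfrak p})>1$, it is not unimodular. This contradicts (4).

Now let $G=\mathbf G(k)$ satisfy (4). If $k$ is archimedean, then $G$ is almost
connected, so let $k$ be non-archimedean. Passing to a normal subgroup of finite
index, we may assume that $\mathbf G$ is connected. Let $\mathbf S$ be a maximal
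$k$-split torus. If $\mathbf S$ is not central, some cocharacter $\nu$ of
$\mathbf S$ has a positive weight on $\mathfrak g$. Let $\mathfrak p$ be the sum of
its weight spaces of nonnegative weight. The argument above, with $Y=d\nu(1)$,
shows that the normaliser $L$ of $\mathfrak p$ has Lie algebra $\mathfrak p$. Since
$|\det(\Ad(\nu(t))|_{\mathfrak p})|_k>1$ for $|t|_k>1$, this again contradicts (4).
So $\mathbf S$ is central. Choose a Levi decomposition
$\mathbf G=\mathbf M\ltimes\mathbf U$. Then $\mathbf S\sbe\mathbf M$, and
$\mathbf M/\mathbf S$ is reductive and anisotropic, so that
$\mathbf M(k)/\mathbf S(k)=(\mathbf M/\mathbf S)(k)$ is compact
\cite[Chapters~2 and~3]{PR}. Thus $\mathbf S(k)\mathbf U(k)$ is a closed cocompact
normal nilpotent subgroup of $G$, and (1) follows.
\end{proof}

\begin{remark}\label{rem-open}
For an arbitrary second countable group we have proved
\[
 \textup{(BD)}\ \Longrightarrow\ (2)\ \Longrightarrow\ (4),
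\]
in the notation of Theorem~\ref{thm-classification}. The Grigorchuk group shows
that (2) does not imply (1) in general. We do not know whether (2) holds for all
discrete groups, or even for non-abelian free groups.

Condition (4) does not suffice for the finer conclusion of
Theorem~\ref{thm-growth}(1), which fails for every non-exact discrete group $G$
(see \cite{Osajda} for such groups). Indeed, there are then a $G$-algebra $B$, an
invariant ideal $I$ and an element $x\notin I\rtimes_rG$ in the kernel $N$ of
$B\rtimes_rG\to(B/I)\rtimes_rG$. By \cite{Meyer}, every Hilbert
$B\rtimes_rG$-module is of the form $\F(\Rel)$ for a dense relatively continuous
subspace $\Rel$ of some $\E$. Apply this to the closed right ideal generated by
$x$. If $\Rel$ could be chosen relatively $L^1$, its inner products would lie in
$N\cap\ell^1(G,B)=\ell^1(G,I)$. This would force $x^*x\in I\rtimes_rG$, which is
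false.
\end{remark}

\section{Weak properness of dual actions}\label{sec-twisted}

An action on $A$ is \emph{weakly proper} if there is a nondegenerate equivariant
$*$-homomorphism $C_0(X)\to\M(A)$ for some locally compact space $X$ with a proper
action. Let $G$ be a second countable locally compact abelian group, and write
$G=\R^n\times H$, where $H$ has a compact open subgroup. Let $\omega$ be a Borel
$2$-cocycle on $G$ with values in $\T$. The dual action of $\widehat G$ on
$C^*(G,\omega)$ is given on the canonical unitary multipliers by
$\widehat\omega_\chi(\lambda_\omega(s))=\chi(s)\lambda_\omega(s)$. It is Rieffel
proper by \cite[Theorem~3.5]{BE}, and its only fixed multipliers are the scalars by
\cite[Lemma~3.7]{BE}.

\begin{proposition}
The dual action of $\widehat G$ on $C^*(G,\omega)$ is weakly proper if and only if
the restriction of $\omega$ to $\R^n$ is a coboundary.
\end{proposition}

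\begin{proof}
The ``if'' part is \cite[Remark~3.10]{BE}. Conversely, let $X$ be a proper
$\widehat G$-space and let $\phi\colon C_0(X)\to\M(C^*(G,\omega))$ be nondegenerate
and equivariant. By separability there are $f_j\in C_c(X)$ with $\phi(f_j)\to1$
strictly. Replacing $X$ by the open set $\widehat G\cdot\bigcup_j\{f_j\ne0\}$, we
may assume that $X$ is $\sigma$-compact. By \cite[Chapter~VII, \S2]{Bourbaki} there
is then a continuous function $c\colon X\to[0,\infty)$ with
$\int_{\widehat G}c(\chi^{-1}x)\,d\chi=1$ for all $x$, whose support meets
$\widehat G\cdot K$ in a compact set for every compact $K\sbe X$.

Define the homomorphism $q\colon\widehat G\to\R^n$ by
$\chi(s)=\ee^{\ii\langle s,q(\chi)\rangle}$ for $s\in\R^n$. The map
\[
 \psi\colon X\to\R^n,\qquad\psi(x)=\int_{\widehat G}c(\chi^{-1}x)\,q(\chi)\,d\chi,
\]
is continuous and satisfies $\psi(\chi x)=q(\chi)+\psi(x)$. For $s\in\R^n$ put
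$w_s=\phi(\ee^{-\ii\langle s,\psi(\cdot)\rangle})$. These unitary multipliers
commute with each other, and $\widehat\omega_\chi(w_s)=\chi(s)w_s$ for all
$\chi\in\widehat G$. So $w_s^*\lambda_\omega(s)$ is fixed, and hence a scalar. It
follows that the unitaries $\lambda_\omega(s)$, $s\in\R^n$, commute. Thus $\omega$
is symmetric on $\R^n$, and symmetric cocycles are coboundaries \cite{BK}.
\end{proof}

\end{document}
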